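\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\EE{{\mathscr E}}\def\FF{{\mathscr F}}\def\CC{{\mathscr C}}
\def\sA{{\mathscr A}}\def\MM{{\mathscr M}}\def\DD{{\mathbf D}}
\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\T{{\mathbb T}}\def\G{{\mathbb G}}
\def\ff{{\mathfrak f}}\def\loc{{\mathrm{loc}}}\def\id{{\mathrm{id}}}
\def\eps{\varepsilon}

\begin{document}

\title[Scale homeomorphisms]{Scale homeomorphisms and local Dirichlet forms on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

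\begin{abstract}
By a theorem of Li, Sun and Ying, a regular and local Dirichlet form on the line always has a core consisting of the smooth functions of one strictly increasing function. We prove the two-dimensional theorem. For every regular and local Dirichlet form on the plane, or on a locally compact subset of it, there is a homeomorphism $\ff$ of the plane such that $C_c^\infty\circ\ff$ is a special standard core. No irreducibility, ellipticity, Feller property or heat kernel bound is assumed. Thus every symmetric planar diffusion is given, in suitable coordinates, by the closure of a classical Dirichlet integral with measure coefficients. In particular, the regular Dirichlet subspaces of planar Brownian motion are exactly the forms generated by $H^1_\loc$-homeomorphisms. The theorem fails in every dimension greater than two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

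Dirichlet forms are the analytic counterpart of symmetric Markov processes, and diffusions correspond to the regular forms that are local. Our references for this theory are \cite{CF12,FOT11}. On $\R^d$, the usual way to produce such a form is to close a Dirichlet integral
\begin{equation}\label{BD}
\frac12\sum_{i,j=1}^d\int\partial_i\varphi\,\partial_j\psi\,d\nu_{ij}+\int\varphi\psi\,d\kappa,\qquad\varphi,\psi\in C_c^\infty(\R^d),
\end{equation}
where $(\nu_{ij})$ is a nonnegative definite symmetric matrix of Radon measures and $\kappa\ge0$ is a Radon measure. By the Beurling--Deny formula, every local form with core $C_c^\infty$ arises in this way. The domain of a general local form, however, need not contain $C_c^\infty$, and when it does, $C_c^\infty$ need not be dense.

The second phenomenon belongs to the theory of regular Dirichlet subspaces, begun by Fang, Fukushima and Ying \cite{FFY05}. A regular Dirichlet form $(\EE',\FF')$ is a \emph{D-subspace} of a regular Dirichlet form $(\EE,\FF)$ on the same $L^2$-space if $\FF'\subset\FF$ and $\EE'$ is the restriction of $\EE$.

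On the line both phenomena are explained by scale functions. Li and Ying \cite{LY19} represented all symmetric linear diffusions by effective intervals. Building on this, Li, Sun and Ying \cite{LSY20} proved that every regular and local form on $\R$ has a special standard core $C_c^\infty\circ\ff$ with $\ff$ continuous and strictly increasing. Every such form is therefore of the classical type \eqref{BD} after a change of variable, and all its D-subspaces come from other changes of variable. The proof depends on the order of the line.

Less is known in higher dimensions. Proper D-subspaces of Brownian motion were constructed in \cite{LY15}, and their description is listed as open in \cite{QYZ22}. Conditions for $C_c^\infty$ to be a core are studied in \cite{FL16}. Coordinates have also been sought in analysis on fractals. Kigami \cite{Ki93} embedded the Sierpi\'nski gasket in the plane by harmonic functions, and Teplyaev \cite{Te08} treated finitely ramified sets under the assumption that such an embedding exists. For general forms one has a countable family of coordinates \cite{HRT13} or, if the index is finite, finitely many coordinates which need not be injective \cite{Hi13}.

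The main result of this paper, Theorem~\ref{main}, settles the planar case with no additional hypothesis:
\begin{quote}
\emph{For every regular and local Dirichlet form on $L^2(\R^2,m)$ there is a homeomorphism $\ff:\R^2\to\R^2$ such that $C_c^\infty(\R^2)\circ\ff$ is a special standard core.}
\end{quote}
The same holds on every locally compact subset of the plane, so that planar domains and fractals are included. We call $\ff$ a \emph{scale homeomorphism}. Two descriptions follow. Up to homeomorphism, the symmetric planar diffusions are exactly the closures of the integrals \eqref{BD} (Corollary~\ref{repr}). The D-subspaces of any one of them are exactly the forms generated by its homeomorphisms of locally finite energy (Corollary~\ref{subsp}). Proposition~\ref{high} shows that the theorem is false on $\R^d$ for every $d\ge3$.

It is natural to look for harmonic coordinates, as in the Rad\'o--Kneser--Choquet theorem and its versions in \cite{Tu63,AN01}. In our generality harmonic functions can be discontinuous and can fail to separate points. It is not even clear that one homeomorphism of finite energy exists. We work instead with monotone maps, that is, maps with connected fibers. A small perturbation of finitely many given functions makes them smooth functions of one parameter along each edge of a fine curvilinear grid. Inside the cells we replace them by continuous near-minimizers of the energy, and a winding argument shows that the result nearly factors through a monotone map. Baire's theorem then shows that a generic monotone map of finite energy is a scale homeomorphism.

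Several ideas are adapted from other subjects. Shortening a map until it is saddle, and the connecting metric, come from the theory of metric-minimizing discs \cite{PS19a,PS19b}. Lemma~\ref{square} is an approximate, parametric form of the Rad\'o--Kneser--Choquet theorem and of Rad\'o's gradient bound for saddle graphs. Defining functions by infima over discrete chains is a method of analysis on metric spaces; see \cite{EB23}. Lemma~\ref{arc} was suggested by the fact that metric annuli in a plane are coarsely one-dimensional \cite{FP21}. Harmonic replacement in cells is the method of Iwaniec and Onninen \cite{IO16}, and Lemma~\ref{smooth} is a version of their approximation theorem.

The paper proceeds in the following order. In \S\ref{S2} we recall the calculus of energy measures and transfer the problem to a torus. The grids are built in \S\ref{S3}, and \S\ref{S4} introduces the operations that produce monotone maps. The main theorem and its corollaries are proved in \S\ref{S5}. Higher dimensions and the limits of the result are discussed in \S\ref{S6}.

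\subsection*{Notations}
Functions on $\T:=\R^2/\Z^2$ are identified with periodic functions on $\R^2$. A map $\Phi:\R^2\to\R^2$ is \emph{equivariant} if it is continuous and $\Phi-\id$ is periodic. Such a map is proper and onto. We put $\chi(t):=0\vee t\wedge1$, and $C$ denotes an absolute constant that may change from line to line.

An \emph{$\eps$-chain} is a finite sequence of points with consecutive distances less than $\eps$. A function $g$ \emph{drops by at most $\omega$} along a path or chain $\gamma$ if $g(\gamma(s))\le g(\gamma(t))+\omega$ for $s\le t$. A \emph{grid of mesh} $r=1/N$, $N\ge2$, is a translate of $(\R\times r\Z)\cup(r\Z\times\R)$. Its edges and squares are taken closed. Choices attached to vertices, edges or squares are always made consistently with integer translations.

Besides the Jordan--Schoenflies theorem, we use two facts of plane topology; see \cite{Ne51}.
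\begin{itemize}
\item[(P1)] In a closed rectangle, a path from the left side to the right side meets every continuum joining top and bottom. A relatively open set that meets all such continua contains such a path.
\item[(P2)] Two different components of a compact planar set are separated by a Jordan curve missing that set.
\end{itemize}

\section{A review of energy measures}\label{S2}

Let $U\subset\R^2$ be open and $E\subset U$ relatively closed. Every locally compact planar set is of this kind. Let $m$ be a fully supported Radon measure on $E$ and $(\EE,\FF)$ a regular and local Dirichlet form on $L^2(E,m)$. Then
\[
\EE(u,v)=\tfrac12\mu_{\langle u,v\rangle}(E)+\int uv\,d\kappa,\qquad u,v\in\FF\cap C_c(E),
\]
where $\kappa$ is the killing measure. The energy measures $\mu_{\langle u,v\rangle}$ of the strongly local part are local, extend to $\FF_\loc$ and obey the chain rule \cite[\S3.2]{FOT11}.

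We identify the plane with the open unit square $O$ by a fixed homeomorphism, so that $E\subset U\subset O\subset\T$. A continuous function on $E$ vanishing at infinity extends continuously to $\T$ with the same bound: extend it by zero to $\bar E$ and apply Tietze's theorem. Given $f\in C(\T)$, regularity and a locally finite partition of unity provide a continuous element of $\FF_\loc$ whose difference from $f|_E$ is small and vanishes at infinity. Hence there is a countable, uniformly dense set $\mathscr D\subset C(\T)$ whose restrictions to $E$ lie in $\FF_\loc$ and include an $\EE_1$-dense subset of $\FF\cap C_c(E)$.

Choose a continuous $\varrho>0$ on $E$ which is integrable for all the Radon measures $\mu_{\langle v,v\rangle}$, $v\in\mathscr D$. Set
\[
\sA:=\Big\{v\in C(\T):v|_E\in\FF_\loc,\ \int\varrho\,d\mu_{\langle v,v\rangle}<\infty\Big\},\qquad\Gamma(u,v):=\varrho\,\mu_{\langle u,v\rangle}.
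\]
Let $\sA_\loc$ consist of the functions on $\R^2$ that agree near each point with a member of $\sA$. For these, $\Gamma(u,v)$ is a Radon measure on $\R^2$. We write $\Gamma(v):=\Gamma(v,v)$.

\begin{lemma}\label{axioms}
The local, symmetric and nonnegative definite bilinear map $\Gamma$ has the following properties.
\begin{itemize}
\item[(A1)] $\sA$ is uniformly dense in $C(\T)$, and consists of the periodic members of $\sA_\loc$.
\item[(A2)] If $F\in\sA_\loc^n$ and $\varphi\in C^1(\R^n)$, then $\varphi\circ F\in\sA_\loc$ and $\Gamma(\varphi\circ F,w)=\sum_i\partial_i\varphi(F)\,\Gamma(F_i,w)$ for $w\in\sA_\loc$.
\item[(A3)] If $v_k\in\sA_\loc$ converge locally uniformly to $v$ and the masses of $\Gamma(v_k)$ are locally bounded, then $v\in\sA_\loc$ and $\Gamma(v_k,w)\to\Gamma(v,w)$ vaguely for all $w\in\sA_\loc$. In particular, $\int f\,d\Gamma(v)\le\liminf\int f\,d\Gamma(v_k)$ for $0\le f\in C_c(\R^2)$.
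\end{itemize}
\end{lemma}

\begin{proof}
Density and (A2) are clear. They give cutoff functions and partitions of unity in $\sA$, and hence the rest of (A1). For (A3) we may, after a cutoff, assume that $v_k\in\sA$ converge uniformly with $\Gamma(v_k)(\T)$ bounded, and that $w\in\sA$. For $\zeta\in\FF\cap C_c(E)$, the sequence $\zeta v_k$ is bounded in $\FF$ and so converges weakly to $\zeta v$. Thus $v|_E\in\FF_\loc$, and both assertions hold for test functions in $C_c(E)$. This gives $v\in\sA$. Since $\Gamma(w)$ is a finite measure carried by $E$, the Cauchy--Schwarz inequality extends the convergence to test functions in $C(\T)$.
\end{proof}

\begin{remark}\label{euclid}
Until the last paragraph of the proof of Theorem~\ref{main}, only the properties in Lemma~\ref{axioms} are used. They also hold for $\sA=H^1(\T)\cap C(\T)$ and $\Gamma(u,v)=\nabla u\cdot A\nabla v\,dx$, where $A$ is a smooth periodic field of positive definite matrices.
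\end{remark}

Let $\MM$ be the set of equivariant maps in $\sA_\loc^2$. It is nonempty, as one sees by approximating $e^{2\pi ix_1}$ and $e^{2\pi ix_2}$ and taking arguments. For vector-valued maps, $\Gamma$ is summed over the components. For $F,G$ in $\sA^n$ or $\MM$, the measure $\Gamma(F,G)$ is periodic. We denote its mass on $\T$ by $\DD(F,G)$, and by $\DD_A(F,G)$ in the case of Remark~\ref{euclid}. Put $\DD(F):=\DD(F,F)$ and
\[
\|F\|:=\|F\|_\infty+\DD(F)^{1/2},\qquad F\in\sA^n.
\]
This norm is complete by (A3). The symbol $|dF|$ denotes the square root of the density of $\Gamma(F)$. Inequalities between such quantities hold almost everywhere for a measure dominating all the energy measures involved.

\begin{lemma}\label{calc}
\begin{itemize}
\item[(1)] Let $F,G$ have components in $\sA_\loc$. If a function $v$ satisfies
\[
|v(x)-v(y)|\le|F(x)-F(y)|+|G(x)-G(y)|\quad\text{for }|x-y|<\eps,
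\]
then $v\in\sA_\loc$ and $|dv|\le|dF|+|dG|$. When $G=0$, this also holds for vector-valued $v$.
\item[(2)] If $V$ is open and $v\in\sA_\loc$ vanishes on $\partial V$, then $1_Vv\in\sA_\loc$ and $|d(1_Vv)|\le|dv|$.
\item[(3)] If $F_k\to F$ uniformly, in $\sA^n$ or in $\MM$, and $\limsup\DD(F_k)\le\DD(F)$, then $\|F_k-F\|\to0$.
\item[(4)] If $\varphi$ has bounded first and second derivatives, then
\[
|d(\varphi\circ F-\varphi\circ G)|\le C_\varphi\big(|d(F-G)|+|F-G|\,|dG|\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
In (1), on a small disc $v=\Lambda(F,G)$, where $\Lambda$ is $1$-Lipschitz in each of its two arguments, by the extension theorem of McShane or Kirszbraun. Mollify $\Lambda$ and use (A2) and (A3). In (2), the function $1_V\cdot(v-(-\eps)\vee v\wedge\eps)$ is locally either zero or a contraction of $v$; let $\eps\downarrow0$. Assertion (3) follows from (A3) by expanding $\DD(F_k-F)$, and (4) follows from (A2).
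\end{proof}

\begin{definition}
An equivariant map $\Phi$ is \emph{$\eta$-monotone} if any two points $x,y$ are joined by a path $\gamma:[0,1]\to\R^2$ with
\[
|\Phi(\gamma(t))-(1-t)\Phi(x)-t\Phi(y)|\le\eta,\qquad0\le t\le1.
\]
It is \emph{monotone} if it is $\eta$-monotone for every $\eta>0$.
\end{definition}

\begin{remark}\label{mono}
Suppose that whenever $|\Phi(x)-\Phi(y)|\le\eta$, there is a path from $x$ to $y$ on which $|\Phi-\Phi(x)|\le\eta'$. Since $\Phi$ is onto, subdividing a segment shows that $\Phi$ is $(\eta+\eta')$-monotone. Together with properness, this shows that $\Phi$ is monotone if and only if its fibers are connected. An equivariant map within uniform distance $\eps$ of an $\eta$-monotone map is $(\eta+2\eps)$-monotone.
\end{remark}

\section{Grids adapted to a Dirichlet form}\label{S3}

A function of finite energy may oscillate wildly along every curve. In this section we perturb given functions so that they become simple along the edges of a fine grid.

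\subsection{Tracking operation}

The first operation turns a function that is almost increasing along a path into one that is increasing, with any desired accuracy, along other paths.

\begin{lemma}\label{track}
Let $g,f\in\sA_\loc$ be uniformly continuous, $f\ge0$, and $\omega,\tau>0$. Let $\gamma$ be a path from $a$ to $b$ on which $f=0$ and along which $g$ drops by at most $\omega$. Then there is $\tilde g\in\sA_\loc$ such that
\begin{itemize}
\item[(1)] $|\tilde g-g|\le2\omega$, $|d\tilde g|\le|dg|+2\tau|df|$, and $\tilde g=g$ on $\{f\ge4\omega/\tau\}$;
\item[(2)] for every $\eta>0$ there is a polygonal path from $a$ to $b$ in $\{f\le4\omega/\tau\}$ along which $\tilde g$ drops by at most $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1.} Assume only that $f\le\beta$ on $\gamma$, and fix $\eta>0$. We construct a uniformly continuous $g'\in\sA_\loc$ with
\begin{equation}\label{onestep}
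|g'-g|\le\omega,\qquad|dg'|\le|dg|+\tau|df|,\qquad g'=g\ \text{ on }\{f\ge\beta+\omega/\tau\},
\end{equation}
and a polygonal path from $a$ to $b$ in $\{f\le\beta+2\omega/\tau\}$ along which $g'$ drops by at most $\eta$.

Put $\sigma(x,y):=|g(x)-g(y)|+\tau|f(x)-f(y)|$ and $\theta:=\min(\eta/5,\omega/2)$. Choose $\eps$ so that $\sigma(x,y)<\theta$ for $|x-y|<\eps$. Let $\sigma_\eps(x,y)\ge\sigma(x,y)$ be the infimum of the $\sigma$-lengths of $\eps$-chains from $x$ to $y$. Take an $\eps$-chain $a=x_0,\dots,x_N=b$ of successive points of $\gamma$.

We give these points labels $T_j$ by Dijkstra's procedure. Start with $T_0:=g(a)$. A labelled index $i$ offers the value $T_i+\sigma_\eps(x_i,x_j)$ to each index $j$, and also offers $\max(T_i,g(x_{i+1}))$ to $i+1$. At each stage the smallest offer to an unlabelled index is accepted, and the index that made it is called the parent. Labels are assigned in nondecreasing order, so no label exceeds any offer made to it. Induction over parents gives $T_j\ge g(x_j)$, and the offers of the second kind give
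\[
T_j\le\max_{i\le j}g(x_i)\le g(x_j)+\omega.
\]
Define
\[
G(x):=\min_i\big(T_i+\sigma_\eps(x_i,x)\big),\qquad g':=\min(G-\omega,g).
\]
Then $G(x_j)=T_j$ and $G\ge g+\tau(f-\beta)^+$. Also $|g'(x)-g'(y)|\le\sigma(x,y)$ for $|x-y|<\eps$. Lemma~\ref{calc}(1) now gives \eqref{onestep}.

Follow the line of parents from $0$ to $N$. Replace each link $i\to j$ of the first kind by an $\eps$-chain of $\sigma$-length at most $T_j-T_i+\theta$. If $y$ lies on that chain and $\ell\ge\sigma(y,x_j)$ is the length remaining after $y$, then $T_j-\ell\le G(y)\le T_j-\ell+\theta$. Consequently
\[
0\le G(y)-g(y)\le\omega+\theta-\tau|f(y)-f(x_j)|.
\]
Along the whole resulting chain, $G$ drops by at most $2\theta$, $|g'-(G-\omega)|\le\theta$, and $f\le\beta+(\omega+\theta)/\tau$. Joining consecutive points by segments gives the required path.

\emph{Step 2.} Apply Step 1 repeatedly, starting from $\beta=0$, with $\omega_k=4^{-k}\omega$, $\tau_k=2^{-k}\tau$ and $\eta=\omega_{k+1}$ for $k\ge0$. The functions converge uniformly to some $\tilde g$. Since $\sum\tau_k=2\tau$ and $\sum2\omega_k/\tau_k=4\omega/\tau$, assertion (1) follows from (A3). The successive paths give (2).
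\end{proof}

\subsection{Paths that stay away from themselves}

Fix $J=(J_1,J_2,\dots)$, where the $J_i\in\sA$ separate the points of $\T$ and $\sum\|J_i\|^2<\infty$. Thus $J$ embeds $\T$ in $\ell^2$, and $\Gamma(J):=\sum\Gamma(J_i)$ is finite on $\T$. The \emph{size} of a path in $\R^2$ is the diameter of its image under $J$. Paths of small size have uniformly small Euclidean diameter, and conversely.

Let $\delta(x,y)$ be the infimum of the sizes of paths from $x$ to $y$. This is a metric, and for every nonempty set $Y$,
\begin{equation}\label{dist}
\delta(\cdot,Y)\in\sA_\loc,\qquad|d\delta(\cdot,Y)|\le|dJ|.
\end{equation}
To see this, replace paths by $\eps$-chains and $J$ by $(J_1,\dots,J_n)$ in the definition. The resulting functions satisfy the hypothesis of Lemma~\ref{calc}(1), and they converge uniformly to $\delta(\cdot,Y)$ as $\eps\downarrow0$ and $n\to\infty$.

The next lemma is the first essential use of planarity.

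\begin{lemma}\label{arc}
Let $e$ be a segment and $t>0$. For all small $\rho>0$ there is a path in the $t$-neighborhood of $e$, starting and ending within distance $t$ of the two endpoints of $e$, which is a concatenation of paths $\gamma_1,\dots,\gamma_m$ of size at most $60\rho$ with
\[
\delta(\gamma_i,\gamma_l)\ge\rho\qquad\text{for }|i-l|\ge2.
\]
\end{lemma}

\begin{proof}
Choose Euclidean coordinates in which $e=[0,\ell]\times\{0\}$. Let $Q:=[-t/2,\ell+t/2]\times[-t/2,t/2]$, and let $Z$ be its closed lower half. Until the last paragraph all paths lie in $Q$. A path is \emph{short} if its size is less than $\rho$. Let $N(x,Y)$ be the least number of short paths whose concatenation joins $x$ to $Y$.

For small $\rho$, the closed set $\{N(\cdot,Z)\ge6\}$ has a component $V$ containing the top side. Put
\[
\Omega:=Q\setminus(Z\cup V),\qquad M:=\{2\le N(\cdot,V)\le4\}.
\]
Every short path meeting $M$ lies in $\Omega$. The infimum of the sizes of paths from $x$ to $\{N(\cdot,V)\le2\}$ is continuous in $x$, is zero on the top side, and is at least $\rho$ on $Z$. By (P1), the set where it lies in $(0,\rho)$ contains a path $\gamma$ from the left side to the right side. On this path $N(\cdot,V)=3$.

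\emph{Rungs.} A \emph{rung} is a concatenation of six short paths from $V$ to $Z$ which lies in $\Omega$ apart from its endpoints. We omit the endpoints when regarding it as a set. By (P1), every left-right path in $\Omega$ meets every rung. On the $j$-th piece of a rung, $N(\cdot,V)\in\{j-1,j\}$. So $\gamma$ meets a rung only in its third and fourth pieces, and these lie in $M$.

Each $x\in M$ is joined in $\Omega$ to a rung by at most four short paths. Indeed, follow at most four short paths from $x$ until they first hit $V$, at $v$. They avoid $Z$. The last one contains a point $y$ with $N(y,Z)\le5$, for otherwise it would lie in the component $V$. Go back from $v$ to $y$, and continue by five short paths until $Z$ is first hit. These five lie in $\{N(\cdot,Z)\le5\}$, so we have a rung through $y$.

Take a maximal family of rungs no two of which are joined by a short path in $\Omega$. Its members are disjoint. It is finite, because they meet $\gamma$ at points no two of which are joined by a short segment. By maximality, each $x\in M$ is joined in $\Omega$ to a member by a path of size less than $(4+6+1)\rho$.

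\emph{The pieces.} For each member in turn, replace the part of $\gamma$ between its first and last visits by a path in the third and fourth pieces of that rung. The new path, still called $\gamma$, lies in $M$ and visits each member during exactly one time interval. Number the members $R_1,\dots,R_p$ in order, and choose a time $t_i$ in the $i$-th interval. Then:
\begin{itemize}
\item[($*$)] a path in $\Omega$ from $\gamma[0,t_i]$ to $\gamma[t_i,1]$ meets $R_i$.
\end{itemize}
Otherwise there would be a left-right path in $\Omega$ missing $R_i$.

Cut $\gamma$ at the times $t_i$. By ($*$), a short path between two nonadjacent pieces would meet two members of the family, which is impossible. Now let $x\in\gamma[t_i,t_{i+1}]$. Join $x$ in $\Omega$ to some $R_j$ by a path of size less than $11\rho$, and continue in $R_j$ to $\gamma(t_j)$. By ($*$) and disjointness, the first of these two paths meets $R_i$ or $R_{i+1}$. So the connected set $J(\gamma[t_i,t_{i+1}])$ is covered by two open sets of diameter at most $28\rho$, and the piece has size at most $56\rho$. The first and last pieces are treated in the same way, with one rung.

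For small $\rho$, all pieces have small Euclidean diameter and lie close to the horizontal axis. Keep those from the last one meeting $\{x_1=0\}$ to the next one meeting $\{x_1=\ell\}$. A short path of the plane starting on one of them stays in $Q$, and the lemma follows.
\end{proof}

\subsection{Construction of the grid}

\begin{proposition}\label{grid}
Let $F\in\sA^n$, $\eps>0$ and $r=1/N$, $N\ge2$. There exist
\begin{itemize}
\item a grid $\G$ of mesh $r$ and a continuous periodic map $c:\G\to\R^n$, smooth on each edge,
\item maps $X\in\MM$ and $F'\in\sA^n$ with $\|F'-F\|<\eps$,
\item equivariant homeomorphisms $h_k$ of $\R^2$ with $|h_k-\id|\le2r$,
\end{itemize}
such that $X\circ h_k\to\id$ and $F'\circ h_k\to c$ uniformly on $\G$.
\end{proposition}

\begin{proof}
Take the components of $F$ as the first components of $J$, and choose $\G$ with $\Gamma(J)(\G)=0$. We shall change $F$ by an arbitrarily small amount, in an arbitrarily small neighborhood of $\G$, keeping $|dF'|\le C|dJ|$. This guarantees $\|F'-F\|<\eps$.

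\emph{Step 1: the vertices.} Near each vertex $v$ replace $F$ by
\[
F^*:=F(v)+\chi\big(\delta(\cdot,v)/\rho_0-1\big)\,(F-F(v)),
\]
with $\rho_0$ small. Then $|dF^*|\le3|dJ|$ by \eqref{dist}, and $F^*$ is $C$-Lipschitz for $\delta$. For some $a<r/20$, $F^*$ is constant on the disc of radius $2a$ about each vertex. Let $A_v$ be the closed disc of radius $a$ about $v$. Fix a small $t\le a/10$. The $2t$-neighborhoods of different edges meet only in the interiors of the discs $A_v$.

\emph{Step 2: the edges.} For an edge $e=[v,v']$ take the path $\gamma$ of Lemma~\ref{arc}, with $\rho$ small, and put
\[
f:=\delta(\cdot,\gamma),\qquad g:=\rho\sum_{i=1}^m\chi\Big(\frac2\rho\,\delta(\cdot,\gamma_1\cup\dots\cup\gamma_i)-\frac12\Big).
\]
The open set $W:=\{f<\rho/4\}$ lies in the $2t$-neighborhood of $e$. On $\{\delta(\cdot,\gamma_l)<\rho/4\}$, the summands with $i\ge l$ vanish and those with $i\le l-2$ equal one. There we have $(l-2)\rho\le g\le(l-1)\rho$ and $|dg|\le2|dJ|$. In particular, $g$ drops by at most $\rho$ along $\gamma$. Lemma~\ref{track} with $\omega=\rho$ and $\tau=64$ gives a function $\tilde g$ with $|\tilde g-g|\le2\rho$, and $|d\tilde g|\le C|dJ|$ on $W$.

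Choose $y_l\in\gamma_l$, and put $y_l:=y_1$ for $l<1$ and $y_l:=y_m$ for $l>m$. Fix a smooth $\lambda\ge0$ supported in $[-1,1]$ whose integer translates sum to one, and set
\[
b(s):=\sum_{l\in\Z}\lambda(s/\rho-l)\,F^*(y_l).
\]
Then $|b'|\le C$, and $|b(\tilde g)-F^*|\le C\rho$ on $W$. For small $\rho$ we also have
\begin{equation}\label{flat}
b=F^*(v)\ \text{ on }[\tilde g(x)-\rho,\tilde g(x)+\rho]\qquad\text{for }x\in W\cap A_v,
\end{equation}
and likewise for $v'$. Define
\[
F':=F^*+\sum_e\chi(2-16f/\rho)\,\big(b(\tilde g)-F^*\big),
\]
where $f,b,\tilde g$ depend on $e$. The summands vanish on the discs $A_v$, so their supports are disjoint. Hence $|dF'|\le C|dJ|$, and $F'=b(\tilde g)$ on $\{f\le\rho/16\}$.

\emph{Step 3: the maps $X$ and $c$.} Lemma~\ref{track}(2) provides polygonal paths from $A_v$ to $A_{v'}$ in $\{f\le\rho/16\}$ along which the drop of $\tilde g$ tends to zero. Erase their loops. Keep only the part $\alpha_k$ between the last exit from $A_v$ and the next entrance into $A_{v'}$. Along a subsequence, $\alpha_k$ converges in the Hausdorff metric to a compact set $K_e$, and its endpoints converge to points $z\in\partial A_v$ and $z'\in\partial A_{v'}$.

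On $K_e$ we have $\tilde g(z)\le\tilde g\le\tilde g(z')$. Moreover $\tilde g(z')-\tilde g(z)>2\rho$, since otherwise $\delta(z,z')\le C\rho$, which is false for small $\rho$. Put
\[
s:=\chi\Big(\frac{\tilde g-\tilde g(z)-\rho}{\tilde g(z')-\tilde g(z)-2\rho}\Big).
\]
Define $X$ to be $v$ on $[v,z]$, $v+s(v'-v)$ on $K_e$, and $v'$ on $[z',v']$. Let $K$ be the union of all these sets. Since $s=0$ near $z$ and $s=1$ near $z'$, the map $X$ agrees locally on $K$ with members of $\sA_\loc^2$. A partition of unity extends it to a member of $\MM$. By \eqref{flat}, $F'=c\circ X$ on $K$, where $c|_e$ is an affine reparametrization of $b$ with end values $F^*(v)$ and $F^*(v')$.

\emph{Step 4: the homeomorphisms.} Prolong $\alpha_k$ radially to $v$ and $v'$. Along the resulting arc, $X$ runs from $v$ to $v'$ and stays within $o(1)$ of $e$, and its coordinate along $e$ drops by $o(1)$. So the arc has a homeomorphic parametrization $h_k$ by $e$ with $X\circ h_k\to\id$. Then also $F'\circ h_k\to c$.

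Arcs of different edges meet only at vertices, and each lies within $r/10$ of its edge. Hence for each square $P$ the Jordan curve $h_k(\partial P)$ winds once around the center of $P$. The winding numbers of these curves about a point off $h_k(\G)$ are $0$ or $1$, and summation over a large block of squares shows that their sum is one. The enclosed domains therefore tile the plane, and the Schoenflies theorem extends $h_k$ as required.
\end{proof}

\section{Operations that produce monotone maps}\label{S4}

\subsection{Saddle operation}

A continuous map $\Psi$ with values in $\R^n$ is called \emph{$\eta$-saddle relative to} a closed set $K$ if, for every point $x$ and unit vector $\xi\in\R^n$, there is a path from $x$ to $K$ on which $\xi\cdot\Psi\ge\xi\cdot\Psi(x)-\eta$. The following operation is our substitute for harmonic extension.

\begin{lemma}\label{saddle}
Let $K\subset\R^2$ be nonempty, closed and periodic, let $\Psi^0$ belong to $\sA^n$ or to $\MM$, and let $\eta>0$. There is a map $\Psi$ in the same class which is $\eta$-saddle relative to $K$, equals $\Psi^0$ on $K$, and satisfies $\DD(\Psi)\le\DD(\Psi^0)$.
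\end{lemma}

\begin{proof}
Choose $\eps$ so that $|\Psi^0(x)-\Psi^0(y)|<\eta/2$ for $|x-y|<\eps$. Consider the maps $\Psi$ such that $\Psi-\Psi^0$ is periodic and zero on $K$, and
\[
|\Psi(x)-\Psi(y)|\le|\Psi^0(x)-\Psi^0(y)|\qquad\text{for }|x-y|<\eps.
\]
By Lemma~\ref{calc}(1) they have the required class and energy. They form a compact set for uniform convergence, so one of them, $\Psi$, minimizes
\[
\int_{[0,1]^2}\int_{|y-x|<\eps}|\Psi(x)-\Psi(y)|^2\,dy\,dx.
\]

Fix $\xi$ and put $w:=\xi\cdot\Psi$. Let $w'(x)\le w(x)$ be the supremum, over $\eps$-chains from $x$ to $K$, of the minimum of $w$ on the chain. Then $w'-w$ is periodic and zero on $K$. For $|x-y|<\eps$ we have $w'(x)\ge\min(w(x),w'(y))$. So if $w'(x)<w'(y)$, then $w'(x)=w(x)$ and $w'(y)-w'(x)\le w(y)-w(x)$. Thus $w'(y)-w'(x)$ always lies between $0$ and $w(y)-w(x)$.

It follows that $\Psi+(w'-w)\xi$ is a competitor. Minimality forces these increments of $w'$ and $w$ to agree, whence $w'=w$. Each $x$ therefore has an $\eps$-chain to $K$ on which $w>w(x)-\eta/2$. Join its points by segments.
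\end{proof}

\subsection{A winding argument}

Put $S:=[-1,1]^2$.

\begin{lemma}\label{wind}
Let $D$ be $S$ or $\R^2$. For $t$ on the circle, let $w_t:D\to\R$ be jointly continuous, and let $x_t,y_t,p_t,q_t\in D$ be continuous in $t$, with $p_t,q_t\ne0$. Suppose that for every $t$,
\begin{itemize}
\item[(1)] $x_t$ is joined to $p_t$ by a path in $\{w_t>0\}$, and $y_t$ to $q_t$ by a path in $\{w_t<0\}$;
\item[(2)] the ray $[1,\infty)p_t$ misses $\{w_t<0\}$, and the ray $[1,\infty)q_t$ misses $\{w_t>0\}$.
\end{itemize}
Then the closed curves $x_t-y_t$ and $p_t-q_t$ have the same winding number about $0$.
\end{lemma}

\begin{proof}
For paths $\alpha,\beta$ as in (1), let $I(t)$ be the increment of $\arg(\alpha(s)-\beta(s))$. Two choices give values differing by $2\pi$ times the winding number of $\alpha_0-\beta_0$, where $\alpha_0$ is a loop at $p_t$ in $\{w_t>0\}$ and $\beta_0$ is a loop at $q_t$ in $\{w_t<0\}$. These loops are disjoint, so we may traverse them one after the other. The winding number is then that of $\alpha_0$ about $q_t$ plus that of $\beta_0$ about $p_t$, and both vanish by (2).

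Thus $I(t)$ is well defined. It is continuous, because paths for one value of $t$ serve for nearby values after short segments are added. Since $I(t)\equiv\arg(p_t-q_t)-\arg(x_t-y_t)$ modulo $2\pi$, the assertion follows.
\end{proof}

\begin{lemma}\label{plane}
Let $\Psi$ be equivariant. Suppose that for every $x$ and unit vector $\xi$ there is a path $[0,\infty)\to\R^2$ from $x$ on which $\xi\cdot\Psi\ge\xi\cdot\Psi(x)-\eta$ and $\xi\cdot\Psi\to\infty$. Then $\Psi$ is $8\eta$-monotone.
\end{lemma}

\begin{proof}
Let $|\Psi(x)-\Psi(y)|\le\eta$. Suppose that $x$ and $y$ lie in different components of the compact set $Y:=\{|\Psi-\Psi(x)|\le6\eta\}$. By (P2), a Jordan curve $z_t$ missing $Y$ separates them. Let $\xi_t$ be the unit vector in the direction of $\Psi(z_t)-\Psi(x)$, and put
\[
w_t:=\xi_t\cdot(\Psi-\Psi(x))-3\eta,\qquad p_t:=R\xi_t,\qquad q_t:=-R\xi_t.
\]
Since $\Psi-\id$ is bounded, for large $R$ we have $w_t>0$ on the half-plane $\{\xi_t\cdot z\ge R\}$ and $w_t<0$ on $\{\xi_t\cdot z\le-R\}$. Also $w_t(z_t)>3\eta$ and $w_t(x),w_t(y)\le-2\eta$. By the hypothesis for $\pm\xi_t$, Lemma~\ref{wind} applies to both pairs $(z_t,x)$ and $(z_t,y)$. So $z_t$ winds equally about $x$ and $y$, a contradiction.

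Hence $x$ and $y$ are joined by a path in the open set $\{|\Psi-\Psi(x)|<7\eta\}$, and Remark~\ref{mono} applies.
\end{proof}

We also need a version with boundary values. The map $B(y):=(1-|y|^2/100)\,y$ is a diffeomorphism near $S$. It sends the sides of $S$ to arcs of positive curvature, and $B(\partial S)$ is a strictly convex curve with four corners.

\begin{lemma}\label{square}
Let $c:\partial S\to\R$ be continuous, and smooth on each closed side. There is a constant $L$, depending only on $c$, with the following property. If $(G,u):S\to\R^2\times\R$ is $\eta$-saddle relative to $\partial S$ and within $\eta$ of $(B,c)$ on $\partial S$, then for all $x,y\in S$,
\begin{itemize}
\item[(1)] $G(x)$ lies within $2\eta$ of $B(S)$;
\item[(2)] $|u(x)-u(y)|\le L(|G(x)-G(y)|+\eta)$;
\item[(3)] there is a path in $S$ from $x$ to $y$ on which $|G-G(x)|\le L(|G(x)-G(y)|+\eta)$.
\end{itemize}
\end{lemma}

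\begin{proof}
Assertion (1) holds because $B(S)$ is convex and $\xi\cdot G\le\max_{\partial S}\xi\cdot B+2\eta$ for all unit vectors $\xi\in\R^2$.

Positive curvature and convex corners persist under perturbations that are $C^2$-small on each side. So there is $\lambda_0\in(0,1]$ such that $B+\lambda c\,\xi$ parametrizes a strictly convex curve and is within $1/4$ of the identity, for $0\le\lambda\le\lambda_0$ and $|\xi|=1$. Fix such a $\lambda$. The function
\[
\xi\cdot B+\lambda c=\xi\cdot(B+\lambda c\,\xi)
\]
on $\partial S$ has a unique maximum point $p(\xi)$ and a unique minimum point $q(\xi)$, and it is monotone on the two arcs between them. These points are continuous in $\xi$, and $\xi\cdot(p(\xi)-q(\xi))>0$. Hence $p(\xi_t)-q(\xi_t)$ has the same winding number as $\xi_t$, for every loop $\xi_t$.

Put $w^\xi:=\xi\cdot G+\lambda u$. By going first to $\partial S$ and then along it, we join any $x$ to $p(\xi)$ by a path on which $w^\xi\ge w^\xi(x)-5\eta$, and to $q(\xi)$ by a path on which $w^\xi\le w^\xi(x)+5\eta$. For endpoints on $\partial S$, condition (2) of Lemma~\ref{wind} follows from condition (1).

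For (2) take $\lambda=\lambda_0$. If $\lambda_0(u(x)-u(y))>|G(x)-G(y)|+10\eta$, then $w^\xi(x)>w^\xi(y)+10\eta$ for every $\xi$. Let $\xi$ run once around the circle, and apply Lemma~\ref{wind} to $w^\xi-\frac12(w^\xi(x)+w^\xi(y))$. The constant curve $x-y$ would have winding number one, which is absurd.

For (3) take $\lambda=0$, $R:=|G(x)-G(y)|+6\eta$ and $Y:=\{|G-G(x)|\le2R\}\cup\partial S$. A Jordan curve missing $Y$ and separating $x$ from $y$ would lie in $S$. It is excluded as in Lemma~\ref{plane}, now with $w_t=\xi_t\cdot(G-G(x))-R$. So $x$ and $y$ lie in one component of $Y$. Within $\{|G-G(x)|<3R\}$, therefore, either they are joined by a path or each is joined to $\partial S$. In the second case the two boundary points have $B$-images within $7R$ of each other, and we join them by a boundary arc of length at most $CR$.
\end{proof}

\subsection{Unfolding operation}

The main result of this section says that the small folds of a map can be removed at little cost in energy.

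\begin{theorem}\label{unfold}
There are absolute constants $\eta_0,C>0$ such that for every $\eta$-monotone $\Phi\in\MM$ with $\eta\le\eta_0$, there is a monotone $\Phi'\in\MM$ with
\begin{equation}\label{unf}
\|\Phi'-\Phi\|_\infty\le C\eta^{1/3},\qquad\DD(\Phi')\le(1+C\eta^{1/3})\,\DD(\Phi).
\end{equation}
\end{theorem}

\begin{proof}
It suffices to find an $(\eta/2)$-monotone map satisfying \eqref{unf}. Iteration then gives a uniformly convergent sequence, whose limit is as required by (A3) and Remark~\ref{mono}. Write $\Phi=(\phi_1,\phi_2)$, put $\tau:=\eta^{1/3}$ and $w:=10\eta^{2/3}$, and choose $r=1/N\in[\tau,2\tau]$. We use the grid with vertex set $r\Z^2$, and choose points $a_v$ with $\Phi(a_v)=v$.

\emph{Step 1: straightening the edges.} For a horizontal edge $e=[v,v']$ with $v'=v+(r,0)$, join $a_v$ to $a_{v'}$ as in the definition of $\eta$-monotonicity. Apply Lemma~\ref{track} with $g=\phi_1$, $f=(|\phi_2-v_2|-\eta)^+$ and $\omega=2\eta$. We obtain a function $g_e$ with
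\[
|g_e-\phi_1|\le4\eta,\qquad|dg_e|\le|d\phi_1|+2\tau|d\phi_2|,\qquad g_e=\phi_1\ \text{ on }\{|\phi_2-v_2|\ge w\}.
\]
We also obtain a path $\gamma_e$ from $a_v$ to $a_{v'}$ in $\{|\phi_2-v_2|\le w\}$ along which $g_e$ drops by at most $\theta:=\eta/48$. On this path $v_1-9\eta\le\phi_1\le v_1'+9\eta$.

Let $T:\R\to\R$ be the continuous function that equals $jr$ on $[jr-2w,jr+2w]$ for $j\in\Z$ and is affine in between. Then $T(g_e)=T(\phi_1)$ wherever $\phi_1$ is within $w$ of $r\Z$, and wherever $|\phi_2-v_2|\ge w$. So we may define $\phi_1^*\in\sA_\loc$ by
\[
\phi_1^*:=T(g_e)\quad\text{on }\{v_1\le\phi_1\le v_1',\ |\phi_2-v_2|\le r/2\}.
\]
Define $\phi_2^*$ in the same way from the vertical edges. The map $\Phi^*=(\phi_1^*,\phi_2^*)\in\MM$ satisfies
\[
\|\Phi^*-\Phi\|_\infty\le Cw,\qquad|d\Phi^*|\le\frac{1+2\tau}{1-4w/r}\,|d\Phi|.
\]
It sends $a_v$ to $v$ and each $\gamma_e$ onto $e$, and its coordinate along $e$ drops by at most $2\theta$ along $\gamma_e$.

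\emph{Step 2: filling in.} Let $K:=\bigcup_e\gamma_e$. The paths over the horizontal grid line at height $v_2$ form a periodic curve separating the far top of the plane from the far bottom. By $\eta$-monotonicity, a point with $\phi_2>v_2+2w$ is joined to the far top off this curve, and a point with $\phi_2<v_2-2w$ is joined to the far bottom off it. The same holds for vertical lines. So each $\phi_i$ oscillates by at most $r+4w$ on each component of $\R^2\setminus K$.

Apply Lemma~\ref{saddle} to $\Phi^*$ to obtain a map $\Psi$ that is $\theta$-saddle relative to $K$. Given $x$ and $\xi$, stop the corresponding path at its first point $y$ in $K$. Then
\[
\xi\cdot\Psi(x)\le\xi\cdot\Phi^*(y)+\theta\le\xi\cdot\Phi(x)+Cr.
\]
Thus $\Psi$ satisfies \eqref{unf}. Continue from $y$ along its path $\gamma_e$ to the end where $\xi\cdot\Psi$ is larger. Then follow the paths over a grid half-line on which $z\mapsto\xi\cdot z$ increases to infinity. Throughout, $\xi\cdot\Psi\ge\xi\cdot\Psi(x)-3\theta$. By Lemma~\ref{plane}, $\Psi$ is $24\theta$-monotone.
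\end{proof}

\subsection{Smoothing operation}

For the smooth energies of Remark~\ref{euclid}, monotone maps can be replaced by diffeomorphisms. Approximation of this kind is due to Iwaniec and Onninen \cite{IO16}. We give a short proof of the version needed here.

\begin{lemma}\label{smooth}
Let $A$ be as in Remark~\ref{euclid}, let $\Psi^0\in H^1_\loc$ be monotone, and let $\eps>0$. There is a smooth equivariant diffeomorphism $\Psi$ with $\|\Psi-\Psi^0\|_\infty<\eps$ and $\DD_A(\Psi)<\DD_A(\Psi^0)+\eps$.
\end{lemma}

\begin{proof}
Take countable dense families of horizontal and vertical lines on which $\Psi^0$ is locally absolutely continuous. Their images have zero area, and every fiber with more than one point meets one of them. So almost every fiber is a single point, and the area formula \cite{Ha93} gives $\int_\T|\det D\Psi^0|\le1$.

Let $\theta>0$. Mollification gives a smooth equivariant map $\psi$ within $\theta$ of $\Psi^0$, with $\DD_A(\psi)<\DD_A(\Psi^0)+\theta$, and a smooth periodic function $j>|\det D\psi|$ with $\int_\T j<1+\theta$. Write $\{u,v\}:=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$ and
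\[
W(\Psi):=\sum_{a,b=1}^2\int_\T\frac{\{\Psi_a,\psi_b\}^2}{j}\,dx.
\]
Then $W(\psi)\le2+2\theta$. Every smooth equivariant $\Psi$ has $\int_\T\{\Psi_1,\psi_2\}=\int_\T\{\psi_1,\Psi_2\}=1$, so $W(\Psi)\ge2-2\theta$ by the Cauchy--Schwarz inequality.

Let $\Psi$ minimize $\DD_A+\theta^{-1/2}W$ over $\id+H^1(\T)^2$. The functions $\xi\cdot\Psi$, $\xi\ne0$, are nonconstant solutions of one elliptic equation with smooth coefficients. They are smooth, and their critical points are isolated and of negative index \cite{HW53}. The Poincar\'e--Hopf theorem on $\T$ shows that there are none. Thus $\Psi$ is a proper local diffeomorphism of the plane, hence a diffeomorphism; compare \cite{AN01}.

Comparison with $\psi$ gives $\DD_A(\Psi)\le\DD_A(\psi)+4\theta^{1/2}$ and $W(\Psi)\le2+o(1)$ as $\theta\downarrow0$. Since $W(\frac12(\Psi+\psi))\ge2-2\theta$, the parallelogram law gives $W(v)\to0$ for $v:=\Psi-\psi$. Hence $\int_\T|\{v_a,\psi_b\}|\to0$.

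Fix $r>0$ and let $\theta$ be small. By the coarea formula, each interval of length $r$ contains a regular value $t$ of $\psi_b$ such that $v$ has variation less than $r$ along one period of $\{\psi_b=t\}$. This level set contains a periodic curve separating the two far sides of the plane. Every such curve for $b=1$ meets every such curve for $b=2$. After subtracting a constant from $\Psi$, we therefore have $|v|\le3r$ on all of them.

Given $x$, choose such a value $t\in(\psi_b(x)+r,\psi_b(x)+2r)$. As $\psi$ is $3\theta$-monotone, $x$ is joined off the curve to the far side where $x_b\to-\infty$. If $\Psi_b(x)>t+3r$, the preimage under $\Psi$ of a ray would join $x$ off the curve to the other side. So $\Psi_b(x)\le\psi_b(x)+5r$. The lower bound is symmetric, and $r$ is arbitrary.
\end{proof}

\section{Dirichlet forms generated by a homeomorphism}\label{S5}

\subsection{Factorization through monotone maps}

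\begin{proposition}\label{factor}
For every $F\in\sA^n$ and $\eps>0$ there are a monotone $\Pi\in\MM$ and $\varphi\in C^\infty(\T,\R^n)$ with $\|\varphi\circ\Pi-F\|<\eps$.
\end{proposition}

\begin{proof}
By Lemma~\ref{calc}(3), it is enough to achieve, for each $\eps>0$,
\begin{equation}\label{goal}
\|\varphi\circ\Pi-F\|_\infty\le4\eps,\qquad\DD(\varphi\circ\Pi)^{1/2}\le\DD(F)^{1/2}+4\eps.
\end{equation}
Take $r$ so small that $F$ oscillates by less than $\eps$ on sets of diameter $6r$. Let $\G,c,X,F',h_k$ be as in Proposition~\ref{grid}.

\emph{Step 1: the cells.} Pass to a subsequence along which, for every square $P$, the sets $h_k(P)$ and $h_k(\partial P)$ converge in the Hausdorff metric to sets $D_P$ and $K_P$. Put $K:=\bigcup_PK_P$. A small disc about a point outside $K$ misses $h_k(\G)$ for large $k$, and so lies in a single $h_k(P)$. Hence the sets $U_P:=D_P\setminus K$ are open and disjoint. A point of $D_P\cap K$ is close to both $h_k(P)$ and $h_k(\G)$, and hence to $h_k(\partial P)$. So $D_P\cap K=K_P$. Note that $X(K_P)\subset\partial P$.

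Identify each $P$ with $S$ by a translation and a dilation. Let $\beta_P$ be a smooth periodic map equal to $B$ near $P$. Let $\theta_P:\R^2\to\R^2$ be a smooth map that inverts it near $B(S)$.

\emph{Step 2: a minimizing sequence.} Put $\Psi^0:=(F',(\beta_P\circ X)_P)$, where $P$ runs over the finitely many squares modulo $\Z^2$. Consider the maps with components in $\sA$ that equal $\Psi^0$ on $K$, and take a minimizing sequence
\[
\Psi^j=(F^j,(G^j_P)_P)
\]
for $\DD$ in this affine space. By Lemma~\ref{saddle} we may assume that $\Psi^j$ is $(1/j)$-saddle relative to $K$. The sequence is then uniformly bounded. Each component is a minimizing sequence for its own problem, so
\begin{equation}\label{energy}
\limsup_j\DD(F^j)\le\DD(F').
\end{equation}

Call a sequence \emph{$\DD$-Cauchy} if the energies of its differences tend to zero. By minimality, $(\Psi^j)$ is $\DD$-Cauchy, and $\DD(\Psi^j,v)\to0$ uniformly over maps $v$ of bounded energy vanishing on $K$. Put $f:=|\Psi^i-\Psi^j|^2$. Then $f$ vanishes on $K$, and $\DD(f)\to0$ as $i,j\to\infty$. Therefore
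\[
\int_\T f\,d\Gamma(\Psi^j)=\DD(\Psi^j,f\Psi^j)-\tfrac12\DD(|\Psi^j|^2,f)\longrightarrow0.
\]
By Lemma~\ref{calc}(4), $(\vartheta\circ\Psi^j)$ is $\DD$-Cauchy for every smooth $\vartheta$. Define
\[
\Pi^j:=X+\sum_P1_{U_P}\,\big(\theta_P\circ G^j_P-X\big),
\]
where the sum now runs over all squares. The bracket vanishes on $K_P\supset\partial U_P$. So $\Pi^j\in\MM$ by Lemma~\ref{calc}(2), and $\Pi^j=\theta_P\circ G_P^j$ on $D_P$. The same lemma, applied to differences, shows that $(\Pi^j)$ is $\DD$-Cauchy, and so is $(\varphi\circ\Pi^j)$ for every smooth periodic $\varphi$.

\emph{Step 3: geometry of $\Pi^j$.} In this step $o(1)$ refers to $j\to\infty$ and is uniform in the points involved. For each $j$ choose $h=h_{k(j)}$, with $k(j)\ge j$ so large that $\Psi^j$ and $\Pi^j$ vary by $o(1)$ over the Hausdorff distances in Step 1. A path from a point of $h(P)$ to $K$ can then be prolonged to $h(\G)$ with a change $o(1)$ in $\Psi^j$, and stopped when it first meets $h(\partial P)$. So on $P$ the map $(G_P^j,F^j)\circ h$ is $o(1)$-saddle relative to $\partial P$, and its boundary values are within $o(1)$ of $(B,c)$.

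In particular, $F^j(h(P))$ lies within $o(1)$ of the convex hull of $F'(h(\partial P))$, and
\begin{equation}\label{unif}
\limsup_j\|F^j-F\|_\infty\le2\eps.
\end{equation}

Put $\hat\Pi:=\Pi^j\circ h$ and $\hat F:=F^j\circ h$. Then $\hat\Pi=\id+o(1)$ on $\G$, and $\hat\Pi=\theta_P\circ G^j_P\circ h+o(1)$ on $P$. Apply Lemma~\ref{square} to each component of $\hat F$, and recall that $\theta_P$ is bi-Lipschitz near $B(S)$. We find that $\hat\Pi(P)$ lies within $o(1)$ of $P$. Moreover, for some $L$ independent of $j$ and any $x,y$ in a common square,
\begin{equation}\label{lip}
\begin{aligned}
|\hat F(x)-\hat F(y)|&\le L|\hat\Pi(x)-\hat\Pi(y)|+o(1),\\
|\hat\Pi-\hat\Pi(x)|&\le L|\hat\Pi(x)-\hat\Pi(y)|+o(1)\quad\text{on some path from $x$ to $y$}.
\end{aligned}
\end{equation}

These estimates extend to all $x\in P$ and $y\in P'\ne P$ with $|\hat\Pi(x)-\hat\Pi(y)|\le1$. Indeed, choose $x'\in P$ and $y'\in P'$ within $o(1)$ of $\hat\Pi(x)$ and $\hat\Pi(y)$. On the segment $[x',y']$ choose successive points $z_1\in\partial P,z_2,\dots,z_l\in\partial P'$ of $\G$, with consecutive ones in a common square and $l\le C/r$. Add the estimates along $x,z_1,\dots,z_l,y$.

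By Remark~\ref{mono}, $\Pi^j$ is $o(1)$-monotone. Define componentwise
\[
\varphi^j(z):=\inf_x\big(F^j(x)+L\operatorname{dist}_\T(z,\Pi^j(x))\big).
\]
Then $\|\varphi^j\circ\Pi^j-F^j\|_\infty\to0$ by \eqref{lip}. Along a subsequence, $\varphi^j$ converges uniformly to a Lipschitz map $\varphi^\infty$ on $\T$, and $\|\varphi^\infty\circ\Pi^j-F^j\|_\infty\to0$.

\emph{Step 4: conclusion.} Let $\varphi_s$ be the mollification of $\varphi^\infty$ at scale $s$. Let $\mathscr H$ be the Hilbert space obtained by completing $\sA^n$, modulo null vectors, for $\DD$. By Step 2, $\varphi_s\circ\Pi^j-F^j$ converges in $\mathscr H$, as $j\to\infty$, to some $f_s$. The $f_s$ are bounded, because the $\varphi_s$ are uniformly Lipschitz. Since $\limsup_j\|\varphi_s\circ\Pi^j-F^j\|_\infty\to0$ as $s\downarrow0$, (A3) shows that $f_s\to0$ weakly. By Mazur's lemma, a finite convex combination $\varphi$ of maps $\varphi_s$ with small $s$ satisfies
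\begin{equation}\label{mazur}
\limsup_j\|\varphi\circ\Pi^j-F^j\|<\eps.
\end{equation}

Theorem~\ref{unfold} gives monotone maps $\tilde\Pi^j\in\MM$ with $\|\tilde\Pi^j-\Pi^j\|_\infty\to0$ and $\DD(\tilde\Pi^j)\le\DD(\Pi^j)+o(1)$. Since $(\Pi^j)$ is $\DD$-Cauchy, (A3) yields $\DD(\tilde\Pi^j-\Pi^j,\Pi^j)\to0$, and therefore $\DD(\tilde\Pi^j-\Pi^j)\to0$. By Lemma~\ref{calc}(4), we may replace $\Pi^j$ by $\tilde\Pi^j$ in \eqref{mazur}. Together with \eqref{energy} and \eqref{unif}, this gives \eqref{goal} for $\Pi=\tilde\Pi^j$ with $j$ large.
\end{proof}

The map $\Pi$ just obtained may have very large energy. We now bring it close to any prescribed monotone map by composing it with a diffeomorphism.

\begin{proposition}\label{dense}
Let $\Phi\in\MM$ be monotone, $u\in\sA$ and $\eps>0$. There are a monotone $\Phi'\in\MM$ and $\varphi\in C^\infty(\T)$ with $\|\Phi'-\Phi\|<\eps$ and $\|\varphi\circ\Phi'-u\|<\eps$.
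\end{proposition}

\begin{proof}
Let $\eta>0$ be small. Apply Proposition~\ref{factor} to $(u,e^{2\pi i\phi_1},e^{2\pi i\phi_2})\in\sA^5$, where $\Phi=(\phi_1,\phi_2)$. Since $\Pi$ is onto, the two complex components of the resulting smooth map stay close to the unit circle, and we can take their arguments. Using Lemma~\ref{calc}(4), we obtain a monotone $\Pi\in\MM$, a function $\varphi_0\in C^\infty(\T)$ and a smooth equivariant map $\psi$ with
\[
\|\varphi_0\circ\Pi-u\|<\eta,\qquad\|\psi\circ\Pi-\Phi\|<\eta.
\]
Pushing forward by $\Pi$ the paths given by the monotonicity of $\Phi$, we see that $\psi$ is $3\eta$-monotone.

Let $\nu$ be the matrix of measures $\Pi_*\Gamma(\Pi_a,\Pi_b)$ on $\T$. Let $p_s$ be a smooth probability density supported in $\{|y|<s\}$, and put $A:=\nu*p_s+sI$. By the chain rule, every smooth equivariant $\Psi$ satisfies
\begin{equation}\label{average}
\int\DD\big(\Psi(\Pi+y)\big)\,p_s(y)\,dy\le\DD_A(\Psi).
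\end{equation}
Fix $s$ so small that $\DD_A(\psi)<\DD(\psi\circ\Pi)+\eta$ and that $\psi$ varies by less than $\eta$ over distance $s$.

Apply Theorem~\ref{unfold} to $\psi$ and the energy $\DD_A$, as Remark~\ref{euclid} allows, and then apply Lemma~\ref{smooth}. We obtain a smooth equivariant diffeomorphism $\Psi$ with
\[
\|\Psi-\psi\|_\infty\le C\eta^{1/3},\qquad\DD_A(\Psi)\le(1+C\eta^{1/3})\,\DD_A(\psi)+\eta.
\]
By \eqref{average} there is $y$ with $|y|<s$ such that $\Phi':=\Psi(\Pi+y)$ satisfies $\DD(\Phi')\le\DD_A(\Psi)$. This map is monotone, since it has the same fibers as $\Pi$.

As $\eta\downarrow0$, we have $\Phi'\to\Phi$ uniformly and $\limsup\DD(\Phi')\le\DD(\Phi)$. So $\|\Phi'-\Phi\|\to0$ by Lemma~\ref{calc}(3). Finally, $\varphi_0\circ\Pi=\varphi\circ\Phi'$ for the smooth periodic function $\varphi:=\varphi_0(\Psi^{-1}-y)$.
\end{proof}

\subsection{Existence of a scale homeomorphism}

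For a homeomorphism $\ff$ of the plane, put
\[
\CC_\ff:=\big\{\varphi\circ\ff|_E:\varphi\in C_c^\infty(\ff(U))\big\}.
\]

\begin{theorem}\label{main}
Let $U\subset\R^2$ be open, $E\subset U$ relatively closed, and $m$ a fully supported Radon measure on $E$. For every regular and local Dirichlet form $(\EE,\FF)$ on $L^2(E,m)$ there is a homeomorphism $\ff:\R^2\to\R^2$ such that $\CC_\ff$ is a special standard core of $(\EE,\FF)$.
\end{theorem}

\begin{proof}
The monotone members of $\MM$, with the distance $\|\Phi-\Phi'\|$, form a complete metric space by (A3) and Remark~\ref{mono}. It is nonempty by Proposition~\ref{factor}. For $u\in\mathscr D$ and $n\ge1$, consider the set of those $\Phi$ for which $\|\varphi\circ\Phi-u\|<1/n$ for some $\varphi\in C^\infty(\T)$. It is open by Lemma~\ref{calc}(4) and dense by Proposition~\ref{dense}. By Baire's theorem, some $\Phi$ belongs to all these sets.

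The functions $\varphi\circ\Phi$ are uniformly dense in $C(\T)$, so the map of $\T$ induced by $\Phi$ is injective. It is also onto, hence a homeomorphism, and so is its lift $\Phi$. The set $\Phi(O)$ is a simply connected domain, and we choose a diffeomorphism $\Lambda$ of it onto $\R^2$. Recall that $O$ stands for the original plane, and put $\ff:=\Lambda\circ\Phi|_O$. Then
\[
\CC_\ff=\{\varphi\circ\Phi|_E:\varphi\in C_c^\infty(\Phi(U))\}.
\]

These functions lie in $\FF_\loc\cap C_c(E)\subset\FF$. They form a uniformly dense subalgebra of $C_c(E)$ which contains cutoff functions and is stable under smooth functions vanishing at zero. Only $\EE_1$-density remains to be proved. Let $u\in\mathscr D$ with $u|_E\in\FF\cap C_c(E)$, and choose $\varphi_n\in C^\infty(\T)$ with $\|\varphi_n\circ\Phi-u\|\to0$. Take $\zeta\in\CC_\ff$ equal to one on the support of $u|_E$. Then $\zeta\cdot(\varphi_n\circ\Phi)\in\CC_\ff$. On the support of $\zeta$, the weight $\varrho$ is bounded below and the measures $m$ and $\kappa$ are finite. By the product rule, $\zeta\cdot(\varphi_n\circ\Phi)\to u|_E$ in $\EE_1$-norm. Such functions $u|_E$ are dense in $\FF$, and the theorem is proved.
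\end{proof}

\subsection{Representation and D-subspaces}

For simplicity we state the consequences for $E=\R^2$.

\begin{corollary}\label{repr}
A symmetric form on $L^2(\R^2,m)$ is a regular and local Dirichlet form if and only if, for some homeomorphism $\ff$ of $\R^2$, its image on $L^2(\R^2,m\circ\ff^{-1})$ is the closure of a closable Dirichlet integral \eqref{BD}.
\end{corollary}

\begin{proof}
Given the form, take $\ff$ from Theorem~\ref{main}. The chain rule gives \eqref{BD}, with $\nu_{ij}=\ff_*\mu_{\langle\ff_i,\ff_j\rangle}$ and with the image of the killing measure. Conversely, the closure of \eqref{BD} is a regular and local Dirichlet form \cite[\S3.1]{FOT11}, and homeomorphisms preserve these properties.
\end{proof}

\begin{corollary}\label{subsp}
Let $(\EE,\FF)$ be a regular and local Dirichlet form on $L^2(\R^2,m)$. Its D-subspaces are exactly the $\EE_1$-closures of the algebras $C_c^\infty(\R^2)\circ\ff$, where $\ff$ runs over the homeomorphisms of $\R^2$ with components in $\FF_\loc$.
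\end{corollary}

\begin{proof}
Such an algebra lies in $\FF$, is uniformly dense in $C_c(\R^2)$, and is stable under smooth contractions vanishing at zero. So its closure is a D-subspace. Conversely, a D-subspace $(\EE',\FF')$ is regular and local, and Theorem~\ref{main} applies to it. The components of the resulting $\ff$ lie in $\FF'_\loc\subset\FF_\loc$.
\end{proof}

\begin{example}
The D-subspaces of planar Brownian motion are exactly the closures in $H^1(\R^2)$ of $C_c^\infty\circ\ff$, where $\ff$ is a homeomorphism of class $H^1_\loc$. Independent couplings of one-dimensional D-subspaces, as in \cite{LY15}, correspond to the special maps $\ff(x)=(\mathtt s_1(x_1),\mathtt s_2(x_2))$.
\end{example}

\begin{example}
Let $E$ be the Sierpi\'nski carpet, or any other compact planar set, with a regular and strongly local Dirichlet form. After a homeomorphism of the ambient plane, the form is the closure of $\frac12\sum_{i,j}\int\partial_i\varphi\,\partial_j\psi\,d\nu_{ij}$ on the restrictions of smooth functions. Neither self-similarity nor finite ramification is needed.
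\end{example}

\section{Further remarks}\label{S6}

\subsection{Higher dimensions}

The line and the plane are the only Euclidean spaces on which the theorem holds.

\begin{proposition}\label{high}
For every $d\ge3$ there is a regular and strongly local Dirichlet form on $L^2(\R^d,m)$, for a fully supported Radon measure $m$, which has no core $C_c^\infty(\R^d)\circ\ff$ with $\ff$ a homeomorphism of $\R^d$.
\end{proposition}

\begin{proof}
Put $n:=d+1$. Suppose that a form has such a core. For any $u_1,\dots,u_n$ in its domain, the matrix of densities of $\mu_{\langle u_i,u_j\rangle}$ is then singular almost everywhere. This holds on the core by the chain rule. It passes to limits, since the densities converge in $L^1$ of a common dominating measure.

Let $Y\subset[0,1]$ be a Cantor set all of whose nonempty relatively open subsets have positive length. Put
\[
M_i:=\{x\in[0,1]^n:x_j\in Y\text{ for all }j\ne i\},\qquad M:=\bigcup_iM_i.
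\]
The form $\frac12\sum_i\int_{M_i}(\partial_iu)^2dx$, defined on restrictions of smooth functions, is closable in $L^2(M,dx)$ by Fubini's theorem. Its closure is regular and strongly local. For the $n$ coordinate functions, the matrix of densities is the identity on $Y^n$, a set of positive measure.

The compact set $M$ has topological dimension one. By the Menger--N\"obeling theorem it embeds in $\R^3\subset\R^d$. Transport the form and its measure by this embedding. Add Lebesgue measure on the complement of the image, and let every point of the complement be a trap. The resulting form is strongly local, and it is regular by Tietze's theorem. By the first paragraph it has no core of the stated kind.
\end{proof}

\subsection{Comparison with the line}

As in \cite{LSY20}, the generating map $\ff$ is far from unique. The proof of Theorem~\ref{main} produces a residual set of choices, and we do not claim that any of them is harmonic. Two parts of the one-dimensional theory are not addressed here. Corollary~\ref{repr} does not decide which integrals \eqref{BD} are closable, and Corollary~\ref{subsp} does not decide when two homeomorphisms generate the same D-subspace.

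\end{document}
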